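\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\pf{\noindent{\bf Proof }}
\def\qed{\hfill$\Box$\medskip}
\def\C{\mathbb C}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Characterization of boundary values of holomorphic functions in general domains by finitely many pencils of complex lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D\subset\C^n$, $n\ge2$, be any bounded domain with connected $C^\infty$ boundary. We prove that $D$ contains a set $A$ of $10n-9$ points with the following property: if $f\in C^\infty(\partial D)$ extends holomorphically along every complex line meeting $A$, then $f$ extends holomorphically to $D$. If $\partial D$ is real-analytic, the same holds for all continuous $f$. Neither convexity nor pseudoconvexity is assumed. For convex real-analytic domains the points can be chosen independently of the domain: any five points on a complex line test real-analytic functions, and any set which contains five such points and lies in no complex hyperplane tests continuous functions. Smooth boundaries are reduced to real-analytic ones by a free boundary regularity theorem.
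\end{abstract}

\section{Introduction}\label{S:intro}
Suppose that a function on the boundary of a domain $D\subset\C^n$ extends holomorphically into each section of $D$ by a complex line meeting a given set $A$. How large must $A$ be to ensure that the function extends holomorphically to $D$?

Agranovsky and Val'sky \cite{AV} showed that all complex lines suffice for the ball, and Stout \cite{St} proved this for general domains. Later $A$ was reduced to an open set by Agranovsky and Semenov \cite{AS}, and to a germ of a generic manifold by Kytmanov and Myslivets \cite{KM1}.

For the ball, finite sets suffice. Agranovsky \cite{A1} characterized polyanalytic functions by meromorphic extensions into chains of circles, and applied this in \cite{A2} to show that two points test real-analytic functions on the sphere. Globevnik \cite{G1} obtained the same for $C^\infty$ functions. Continuous functions on the sphere are tested by $n+1$ affinely independent points, see \cite{A3,G2}. It was conjectured in \cite{A2} that $n+1$ such points suffice for every smoothly bounded domain.

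Beyond the ball, finite tests have been obtained for special classes of domains. Kytmanov and Myslivets \cite{KM2} studied $n$-circular domains. Lawrence \cite{L} treated coordinate slices of a large class of strictly convex real-analytic domains. Baracco \cite{B} replaced the lines by stationary discs in such domains. To our knowledge, the literature does not say whether a general smoothly bounded domain has any finite testing set.

We prove that it always has one, with a number of points depending only on the dimension. The set tests $C^\infty$ functions if the boundary is $C^\infty$, and continuous functions if the boundary is real-analytic. The reduction to chains of circles depends on the symmetries of the ball, so our method is different, and no result about circles is used.

\section{Main results}\label{S:main}
Throughout, $n\ge2$, smooth means $C^\infty$, and a line is an affine complex line. We write $D=\{\rho<0\}$, where $d\rho\neq0$ on $\partial D$.

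\subsection{Formulation of the main results}
\begin{definition}
Let $A\subset D$. A function $f\in C(\partial D)$ {\em extends along $\mathcal L_A$} if, for each line $L$ meeting $A$, the restriction $f|_{L\cap\partial D}$ has a continuous extension to $L\cap\overline D$ which is holomorphic in $L\cap D$. The set $A$ is {\em sufficient} for a class of functions if each $f$ in the class which extends along $\mathcal L_A$ has a continuous extension to $\overline D$ which is holomorphic in $D$.
\end{definition}

\begin{theorem}\label{T:main}
Let $D\subset\C^n$ be a bounded domain with connected smooth boundary. There is a set $A\subset D$ of $10n-9$ points which is sufficient for $C^\infty(\partial D)$.

If $\partial D$ is real-analytic, or merely real-analytic near one point of strong convexity, then $A$ can be chosen sufficient for $C(\partial D)$.
\end{theorem}

For convex real-analytic domains there is a condition on $A$ which does not involve the shape of $D$.

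\begin{theorem}\label{T:convex}
Let $D\subset\C^n$ be a bounded convex domain with real-analytic boundary, and let $A\subset D$ contain five distinct points of a line. Then $A$ is sufficient for real-analytic functions. If, in addition, $A$ lies in no complex hyperplane, then $A$ is sufficient for $C(\partial D)$.
\end{theorem}

To state the regularity theorem behind the first part of Theorem \ref{T:main}, put, for $x\in\partial D$ and $a\in\C^n$,
\begin{equation}\label{E:T}
q_a(x)=\partial\rho_x(x-a)=\sum_k\frac{\partial\rho}{\partial z_k}(x)(x_k-a_k),
\qquad T_a(x)=\frac{i(x-a)}{q_a(x)}.
\end{equation}
The line $L$ through $a$ and $x$ is transversal to $\partial D$ at $x$ exactly when $q_a(x)\ne0$. In that case $T_a(x)$ depends only on $L$ and $x$, it is tangent to the curve $L\cap\partial D$, and $iT_a(x)$ points into $D$. All the vectors $T_a(x)$ lie in the affine hyperplane $E_x=\{v:\partial\rho_x(v)=i\}$ of $T_x\partial D$. For $n=2$ this is a real plane.

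\begin{theorem}\label{T:regular}
Let $D\subset\C^2$ be an open set with smooth boundary near $x\in\partial D$. Let $a_1,\dots,a_5$ lie on a line not containing $x$. Suppose that $q_{a_j}(x)\ne0$ and that the $T_{a_j}(x)$ are the vertices of a convex pentagon in $E_x$.

Let $F_1,\dots,F_5$ be smooth functions on $\overline D$ near $x$ with the same boundary value $f$, and let $F_j$ be holomorphic on the lines through $a_j$. If $\overline\partial_bf(x)\neq0$, then $\partial D$ is real-analytic near $x$.
\end{theorem}

\subsection{Examples and corollaries}
\noindent 1. {\it The set in Theorem \ref{T:main}.}
Fix vectors $e_1,\dots,e_{2n-2}$, any $n$ of which are linearly independent. The set consists of $2n-2$ small regular pentagons and their common center:
\begin{equation}\label{E:A}
A=\{a_0\}\cup\{a_0+\varepsilon e^{2\pi ij/5}e_k:\ 1\le j\le5,\ 1\le k\le 2n-2\}.
\end{equation}
Only $a_0$ and $\varepsilon$ depend on $D$.

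\medskip
\noindent 2. {\it A universal set of $n+4$ points.}
If $e_1,\dots,e_n$ is a basis, then by Theorem \ref{T:convex} the set
$\{0,e_1,2e_1,3e_1,4e_1,e_2,\dots,e_n\}$
is sufficient for continuous functions in every bounded convex real-analytic domain containing it. The hyperplane condition in that theorem cannot be dropped, even for the ball \cite{A2,G1}.

\medskip
\noindent 3. {\it For continuous functions the number of points must grow linearly with $n$.}
A set of at most $n-1$ points lies in a subspace $\{l_1=l_2=0\}$ of codimension two, with $l_1,l_2$ affine. The continuous function
$f=l_1|l_1|^2/(|l_1|^2+|l_2|^2)$
is a constant multiple of $l_1$ on each line meeting this subspace. It is not CR on $\partial D$, because $f/l_1$ is real and nonconstant near any point of strong convexity where $l_1\ne0$.

\medskip
For real-analytic functions the dimension plays no role.

\begin{corollary}\label{C:five}
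Every bounded domain in $\C^n$ with connected real-analytic boundary contains five points which are sufficient for real-analytic functions.
\end{corollary}

\subsection{Comments on the proofs and plan of the article}
Suppose first that a piece of $\partial D$ is real-analytic. The extensions of $f$ along five pencils with collinear vertices can then be complexified near the common line, and they agree on the complexified boundary. We use four of the pencils to remove the singularity which the remaining extension has at its own vertex. Liouville's theorem on the sphere of directions at that vertex then shows that this extension is holomorphic.

The singularity is removed by Lemma \ref{L:key}, proved in Section \ref{S:key}. Section \ref{S:wedge} provides the complexification, and Section \ref{S:five} carries out the argument just described. Passing to a complexification, extending to a wedge and propagating analyticity along discs are established techniques in this subject; see \cite{AG,T1,T2,L}.

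Theorem \ref{T:regular} is proved in Section \ref{S:regular} by taking $f$ itself as a holomorphic coordinate. It resembles Williams' theorem on the Pompeiu problem \cite{W}, and its last step is a reflection argument of the Lewy--Pinchuk type. Dinh \cite{D} earlier exploited non-analyticity of the sections in a related testing problem.

Theorem \ref{T:main} and Corollary \ref{C:five} are proved in Section \ref{S:end}, and Theorem \ref{T:convex} in Section \ref{S:convex}.

\section{A lemma on three pencils}\label{S:key}

\begin{lemma}\label{L:key}
Let $b_1,b_2,b_3\in\C$ be distinct, let $k\ge1$, and let $G_j(y,\mu)$, $j=1,2,3$, be holomorphic near $0\in\C^2$. Let $s(y)$ be a nonconstant meromorphic function near $0\in\C$ whose value $s(0)\in\C\cup\{\infty\}$ differs from $b_1,b_2,b_3$. Suppose that for each small $y\ne0$ there are formal power series
$$S_y(\omega)=s(y)+O(\omega),\qquad g_y(\omega)=\gamma(y)\omega^k+O(\omega^{k+1}),\quad\gamma(y)\ne0,$$
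such that
\begin{equation}\label{E:three}
g_y(\omega)=G_j\Big(y,\frac{\omega}{S_y(\omega)-b_j}\Big),\qquad j=1,2,3.
\end{equation}
Then, for every $b\in\C$ and $m\ge1$, the residue
$$R(y)=\Res_{\omega=0}\Big(\frac{S_y(\omega)-b}{\omega}\Big)^m dg_y(\omega)$$
is bounded as $y\to0$.
\end{lemma}

\pf {\it Step 1: three proper maps.}
By (\ref{E:three}), $G_j(y,0)=0$ and $G_j\not\equiv0$. Write $G_j=y^{p_j}H_j$ with $H_j(0,\cdot)\not\equiv0$, and renumber so that $p_1$ is the largest exponent. There are small $r,t>0$ such that $|H_j(y,\mu)|>t$ for $|\mu|=r$, all $j$ and all small $y$.

Fix a small $y\ne0$, write $s=s(y)$, and put $\pi_j=y^{-p_1}G_j(y,\cdot)$. Then $|\pi_j|>t$ on $|\mu|=r$. Let $U_j$ be the component of $\{|\mu|<r,\ |\pi_j(\mu)|<t\}$ containing $0$. Each $\pi_j$ maps $U_j$ properly to the disc of radius $t$. Since $\pi_1=H_1(y,\cdot)$, the domain $U_1$ contains a disc $|\mu|<2r_1$ with $r_1$ independent of $y$.

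Near $0$ we can write $G_j(y,\mu)=\gamma(y)\psi_j(\mu)^k$, where $\psi_j(\mu)=(s-b_j)\mu+\cdots$ is holomorphic. The three series $\psi_j(\omega/(S_y-b_j))$ are $k$-th roots of $g_y/\gamma(y)$ with leading term $\omega$. Hence they equal one series $\tau$, and $\omega/(S_y-b_j)=\psi_j^{-1}(\tau)$. So our formal curve is a reparametrization of the smooth analytic germ
$$\Gamma=\{\psi_1(\mu_1)=\psi_2(\mu_2)=\psi_3(\mu_3)\}\subset(\C^3,0).$$
Put $(\kappa_1,\kappa_2,\kappa_3)=(b_2-b_3,\,b_3-b_1,\,b_1-b_2)$. Since $\sum\kappa_j(S_y-b_j)=0$, we have on $\Gamma$
\begin{equation}\label{E:relation}
\frac{\kappa_1}{\mu_1}+\frac{\kappa_2}{\mu_2}+\frac{\kappa_3}{\mu_3}=0.
\end{equation}

The germ $\Gamma$ is a branch of the analytic curve
$$\{\pi_1(\mu_1)=\pi_2(\mu_2)=\pi_3(\mu_3)\}\subset U_1\times U_2\times U_3.$$
Let $Q$ be the normalization of the irreducible component containing $\Gamma$, and let $o\in Q$ be the point corresponding to this branch. Then $Q$ is a connected Riemann surface, the coordinates $\mu_j:Q\to U_j$ are proper, and (\ref{E:relation}) holds on $Q$.

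\smallskip
{\it Step 2: each $\mu_i:Q\to U_i$ is biholomorphic.}
Suppose that $\mu_i(q)=0$, and let $J=\{j:\mu_j(q)=0\}$. For $j\in J$ we have $\psi_i(\mu_i)=\epsilon_j\psi_j(\mu_j)$ near $q$, where $\epsilon_j^k=1$ and $\epsilon_i=1$. Multiply (\ref{E:relation}) by $\psi_i(\mu_i)$ and evaluate at $q$:
\begin{equation}\label{E:roots}
\sum_{j\in J}\epsilon_j\kappa_j(s-b_j)=0.
\end{equation}
A polynomial $\sum_{j=1}^3c_j(s-b_j)$ vanishes identically in $s$ only if $(c_j)$ is proportional to $(\kappa_j)$. Therefore (\ref{E:roots}) is a nontrivial equation for $s$ unless $J=\{1,2,3\}$ and all $\epsilon_j=1$. There are finitely many such equations, and they do not depend on $y$. Since $s(y)$ is nonconstant, it satisfies none of them for small $y\ne0$.

Thus $J=\{1,2,3\}$ and all $\epsilon_j=1$. The branch at $q$ is then $\Gamma$, that is, $q=o$. So the proper map $\mu_i$ has a single zero, which is simple, and its degree is one.

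\smallskip
{\it Step 3: the estimate.}
The function $\sigma=\mu_2\circ\mu_1^{-1}$ is univalent in $|\mu|<2r_1$, with $\sigma(0)=0$ and $\sigma'(0)=(s-b_1)/(s-b_2)$. This derivative stays away from zero as $y\to0$. By Koebe's theorem, $|\sigma|$ has a positive lower bound on $|\mu|=r_1$, independent of $y$.

Write $b=\alpha b_1+(1-\alpha)b_2$. Then $(S_y-b)/\omega=\alpha/\mu_1+(1-\alpha)/\mu_2$. Residues are invariant under formal changes of variable, so
$$R(y)=\frac1{2\pi i}\int_{|\mu|=r_1}\Big(\frac\alpha\mu+\frac{1-\alpha}{\sigma(\mu)}\Big)^m\frac{\partial G_1}{\partial\mu}(y,\mu)\,d\mu .$$
The integrand is bounded uniformly in $y$. \qed

\section{Extension to wedges}\label{S:wedge}
We recall some standard facts. Let $\Lambda\subset\C^m$ be a smooth totally real submanifold of dimension $m$, and let $p\in\Lambda$ and $0\ne T\in T_p\Lambda$. A {\it wedge of direction $iT$} is the set of points $p'+v$, where $p'\in\Lambda$ is near $p$ and $v$ is a small vector in an open cone around $iT$. Wedges may be shrunk without mention.

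A continuous function $u$ on $\Lambda$ has a hypo-analytic wave front set $WF_p(u)$, a closed cone in $T_p^*\Lambda\setminus0$ \cite{BCT}. The wave front set of a linear combination lies in the union of those of the terms. If $\Lambda$ is real-analytic, this is the usual analytic wave front set, which is invariant under real-analytic diffeomorphisms.

\begin{itemize}
\item[(W1)] Let $W\subset\C^m$ be a smooth $(m+1)$-dimensional manifold with boundary $\Lambda$, foliated by complex curves, and let $iT$ point into $W$ at $p$. If $u$ extends continuously to $W$, holomorphically on the leaves, then $\xi(T)\ge0$ for all $\xi\in WF_p(u)$. See \cite{EG} and \cite[Ch.~V]{BCH}.
\item[(W2)] If $\xi(T)>0$ for all $\xi\in WF_p(u)$, then $u$ extends holomorphically to a wedge of direction $iT$ \cite{BCT}. The extension is continuous up to $\Lambda$, and smooth up to $\Lambda$ if $u$ is smooth \cite[Ch.~VII]{BER}.
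\item[(W3)] If $u$ has such extensions to wedges of directions $iT$ and $-iT$, then it extends holomorphically to a neighborhood of $p$. This is the edge of the wedge theorem \cite{P}.
\end{itemize}

Now let $D$ be a bounded domain with smooth boundary and let $f$ extend along $\mathcal L_A$. For $a\in A$, the extensions along the lines through $a$ define a function $F_a$ on $\overline D\setminus\{a\}$ with $|F_a|\le\max|f|$.

\begin{lemma}\label{L:continuous}
Let $a\in A$, $x\in\partial D$ and $q_a(x)\ne0$. Then $F_a$ is continuous on $\overline D$ near $x$. If $\partial D$ is real-analytic near $x$, then $\xi(T_a(x))\ge0$ for all $\xi\in WF_x(f)$.
\end{lemma}
\pf Take local holomorphic coordinates $(z,\lambda)\in\C\times\C^{n-1}$ in which the lines through $a$ are $\lambda=\mathrm{const}$. Near $x$ the slices of $D$ lie on one side of smoothly varying arcs. Since $F_a$ is bounded and $f$ is uniformly continuous, the harmonic measure estimate in the slices shows that $F_a$ is continuous at the points of $\partial D$ near $x$. If $\lambda_\nu\to\lambda$, every limit of the normal family $F_a(\cdot,\lambda_\nu)$ therefore has boundary values $f(\cdot,\lambda)$ on an arc, and so equals $F_a(\cdot,\lambda)$. This proves continuity. For the second statement apply (W1) to $W=\{(z,\lambda,\overline\lambda):(z,\lambda)\in\overline D\}$. \qed

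In the rest of this section and in the next one we assume:

\medskip
\noindent{\it (*) $B$ is an open ball such that $D_0=D\cap B$ is convex, $M=\partial D\cap B$ is real-analytic, and $A\subset D_0$.}
\medskip

\noindent By convexity, $\re q_a>0$ on $M$ for $a\in D_0$. We call a line $L$ through a point $a\in A$ {\it regular} if there is $x\in L\cap M$ such that
\begin{equation}\label{E:strict}
\xi(T_a(x))>0\quad\mbox{for all }\xi\in WF_x(f).
\end{equation}
If $f$ is real-analytic, every such line which meets $M$ is regular.

\begin{lemma}\label{L:matching}
Let $L=\{w=0\}$ be a regular line, in affine coordinates $(z,w)\in\C\times\C^{n-1}$, and let $\Omega=\{z:(z,0)\in D_0\}$. Let $a_j=(\alpha_j,0)$ be finitely many points of $A\cap L$, and put $b_j=\overline\alpha_j$.
\begin{enumerate}
\item There are functions $\Phi_j(z,\lambda,\mu)$, holomorphic near $\Omega\times\{0\}\times\{0\}$, such that $F_{a_j}(z,\lambda(z-\alpha_j))=\Phi_j(z,\lambda,\overline\lambda)$ for $z\neq\alpha_j$.
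\item There are a point $z_*\in\Omega$, distinct from the $\alpha_j$, and holomorphic germs $S$, $g$ at $(z_*,0,0)$, with $\partial S/\partial z\ne0$ and $S\ne b_j$, such that for all $j$
\begin{equation}\label{E:matching}
g(z,w,\omega)=\Phi_j\Big(z,\frac w{z-\alpha_j},\frac\omega{S(z,w,\omega)-b_j}\Big).
\end{equation}
\end{enumerate}
\end{lemma}
\pf Let $x=(z_0,0)$ satisfy (\ref{E:strict}). Since $\rho_{\overline z}(x)\ne0$, near $x$ the hypersurface $M$ is given by $\overline z=S(z,w,\overline w)$, where $S$ is holomorphic and $\partial S/\partial z\ne0$. Identify $M$ with the totally real manifold $\Lambda=\{(z,w,\overline w):(z,w)\in M\}\subset\C^{2n-1}$. The vector $T_{a_j}(x)$ becomes a vector $T=(\tau,0,0)$, independent of $j$. By (W2), $f$ extends to a holomorphic function $g$ in a wedge of direction $iT$.

The map
$$\Theta_j(z,w,\omega)=\Big(z,\frac w{z-\alpha_j},\frac\omega{S(z,w,\omega)-b_j}\Big)$$
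is biholomorphic near $(z_0,0,0)$ and fixes the $z$-axis pointwise. It takes $\Lambda$ to the boundary of the manifold
$$W_j=\{(z,\lambda,\overline\lambda):(z,\lambda(z-\alpha_j))\in D\},$$
and $iT$ points into $W_j$. Hence the image of the wedge contains the part of $W_j$ near $(z_0,0,0)$. For fixed small $\lambda$, the functions $g\circ\Theta_j^{-1}(z,\lambda,\overline\lambda)$ and $F_{a_j}(z,\lambda(z-\alpha_j))$ are holomorphic in $z$ and have the same boundary values on an arc, so they coincide. Take $z_*\in\Omega$ close to $z_0$ and put $\Phi_j=g\circ\Theta_j^{-1}$ near $(z_*,0,0)$. This gives (\ref{E:matching}).

It remains to continue $\Phi_j$ along $\Omega$, which we do by Bernstein's classical argument. Let $\Omega'\Subset\Omega$ be a domain containing $z_*$, and let $(\re\lambda,\im\lambda)$ range over a small cube. The function $F_{a_j}(z,\lambda(z-\alpha_j))$ is bounded and holomorphic in $z\in\Omega'$, and it is jointly continuous by Vitali's theorem. Expand it in products of Chebyshev polynomials on the cube. The coefficients are holomorphic and uniformly bounded in $\Omega'$, and they decay exponentially near $z_*$. By the two-constants theorem they decay exponentially on each compact subset of $\Omega'$. Over such a subset the series converges in a complex neighborhood of the cube. \qed

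\section{Five pencils with collinear vertices}\label{S:five}

\begin{proposition}\label{P:five}
Assume (*), and let $f\in C(\partial D)$ extend along $\mathcal L_A$. Suppose that $a_0,\dots,a_4\in A$ are distinct points of a line, and that every line through $a_0$ is regular. Then $F_{a_0}$ is holomorphic in $D_0\setminus\{a_0\}$.
\end{proposition}

\pf Let $a_0=0$ and let the common line be $\ell=\{w=0\}$. By Lemma \ref{L:matching}, applied to all lines through $0$, the function $F=F_{a_0}$ is real-analytic in $D_0\setminus\{0\}$. We use the notation of that lemma for the line $\ell$, so that $\alpha_0=b_0=0$.

Fix a nonzero $e\in\C^{n-1}$, and let $\Pi$ be the plane spanned by $\ell$ and $(0,e)$. Restrict $w,\lambda$ to $\C e$ and $\omega,\mu$ to $\C\overline e$. Until Step 4 we regard these four variables as scalars. Put
$$G_j(z,w,\mu)=\Phi_j\Big(z,\frac w{z-\alpha_j},\mu\Big)=\sum_{m\ge0}G_{j,m}(z,w)\mu^m.$$
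Choose a domain $\Omega'\Subset\Omega\setminus\{\alpha_1,\dots,\alpha_4\}$ containing $0$ and $z_*$, and let $U=\Omega'\times\{|w|<\delta\}$. For small $\delta$, the functions $G_1,\dots,G_4$ are holomorphic in $U\times\{|\mu|<\delta\}$. We claim that
\begin{equation}\label{E:claim}
\mbox{\it each germ $G_{0,m}$ at $(z_*,0)$ extends holomorphically to $U$.}
\end{equation}

Setting $\omega=0$ in (\ref{E:matching}) shows that all the $G_{j,0}$ coincide. This proves the claim for $m=0$. In proving it for $m\ge1$ we may subtract this common function from $g$ and from all the $G_j$. If $g$ becomes zero, there is nothing to prove. Otherwise write
$$g=\gamma(z,w)\omega^k+\cdots,\quad\gamma\not\equiv0,\quad k\ge1,\qquad S=\sum_{m\ge0}S_m(z,w)\omega^m.$$
The germ $S_0$ is nonconstant. By (\ref{E:matching}), $G_{j,m}=0$ for $m<k$, and
\begin{equation}\label{E:leading}
G_{j,k}=\gamma\,(S_0-b_j)^k.
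\end{equation}

\smallskip
{\it Step 1: meromorphic continuation.}
The rational functions $R_j(s)=((s-b_j)/(s-b_1))^k$, $j=2,3$, generate the field $\C(s)$. Indeed, by L\"uroth's theorem they generate $\C(t)$ for a rational function $t(s)$ of some degree $d$. Each of $b_1,b_2,b_3$ is a whole fiber of $R_2$ or $R_3$, hence a whole fiber of $t$. The Riemann--Hurwitz formula gives $3(d-1)\le2d-2$, so $d=1$.

By (\ref{E:leading}), $R_j(S_0)=G_{j,k}/G_{1,k}$. Therefore $S_0$, and then $\gamma$, extend meromorphically to $U$. Let $U^*\subset U$ be the set where $S_0$ is holomorphic and different from all the $b_j$, and where $G_{1,k}\ne0$. It is the complement of a proper analytic subset, and $\gamma$ is holomorphic and nowhere zero on it.

For $m\ge1$, the coefficient of $\omega^{k+m}$ on the right side of (\ref{E:matching}) is
$$-\frac{k\gamma S_m}{S_0-b_j}+\Big(\mbox{a polynomial in }\frac1{S_0-b_j},\ S_1,\dots,S_{m-1}\mbox{ and the }G_{j,i}\Big).$$
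Equating the expressions for $j=1$ and $j=2$ determines $S_m$. By induction, all coefficients of $S$ and of $g$ extend meromorphically to $U$ and holomorphically to $U^*$. For $j=1,\dots,4$, (\ref{E:matching}) continues to hold on $U^*$ as an identity of formal series in $\omega$. For $j=0$ it gives, near $(z_*,0)$,
\begin{equation}\label{E:lagrange}
G_{0,m}=\frac1m\Res_{\omega=0}\Big(\frac{S-b_0}\omega\Big)^m\frac{\partial g}{\partial\omega}\,d\omega .
\end{equation}
This formula extends $G_{0,m}$ meromorphically to $U$.

\smallskip
{\it Step 2: there are no poles.}
Suppose that the polar set of $G_{0,m}$ is not empty. Points of indeterminacy are isolated in dimension two. So the polar set contains a point $P$ at which $G_{0,m}$ tends to $\infty$, and near which $S_0$ is a holomorphic map to the Riemann sphere. For a generic vector $v$, the function $s(y)=S_0(P+yv)$ is nonconstant and $P+yv\in U^*$ for small $y\ne0$.

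The value $s(0)$ differs from at least three of $b_1,\dots,b_4$. Apply Lemma \ref{L:key} to the three corresponding functions $G_j(P+yv,\mu)$, with $b=b_0$. By (\ref{E:lagrange}), $G_{0,m}(P+yv)$ is bounded as $y\to0$. This contradiction proves (\ref{E:claim}).

\smallskip
{\it Step 3: Liouville's theorem.}
Expand $F$ along the lines through the origin:
$$F(Z)=\sum_{p\ge0}H_p(Z),\qquad H_p(Z)=\frac1{2\pi i}\int_{|t|=r}F(tZ)\frac{dt}{t^{p+1}},$$
where $r$ is small. Each $H_p$ is real-analytic on $\C^n\setminus\{0\}$, and $H_p(tZ)=t^pH_p(Z)$ for $t\in\C\setminus\{0\}$. If $\Phi_0=\sum z^pP_p(\lambda,\mu)$, then $H_p(z,\lambda z)=z^pP_p(\lambda,\overline\lambda)$ for small $\lambda$.

The coefficient of $\mu^m$ in $\Phi_0(z,\lambda,\mu)$ equals $G_{0,m}(z,\lambda z)$ near $(z_*,0)$. By (\ref{E:claim}) and analytic continuation, this also holds near $(0,0)$, where $G_{0,m}$ is holomorphic. Hence $P_p$ is a polynomial of degree at most $p$ in $\lambda$. Thus, in a conical neighborhood of $\ell\setminus\{0\}$ in $\Pi$,
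$$H_p(z,w)=\sum_{i=0}^pz^{p-i}w^i\,h_i(\overline w/\overline z)$$
with holomorphic $h_i$. The derivative $\partial_z^{p-i}\partial_w^iH_p$ is invariant under $Z\mapsto tZ$, so it is a real-analytic function on the projective line of $\Pi$. On an open set it equals $(p-i)!\,i!\,h_i(\overline w/\overline z)$. It is therefore antiholomorphic everywhere, and hence constant. So $H_p|_\Pi$ is a holomorphic polynomial.

\smallskip
{\it Step 4: conclusion.}
Since $e$ was arbitrary, $P_p(\lambda,\overline\lambda)$ is holomorphic on every line through $0\in\C^{n-1}$. Its Taylor series therefore contains no $\overline\lambda$. Hence $F$ is holomorphic on an open set, and by real-analyticity on all of $D_0\setminus\{0\}$. \qed

\section{Proof of Theorem \ref{T:regular}}\label{S:regular}
Choose affine coordinates $Z=(z,w)$ with $a_j=(\alpha_j,0)$. Then $w\ne0$ near $x$. Since $\overline\partial_bf(x)\neq0$, the graph
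$$\Lambda=\{(Z,f(Z)):Z\in\partial D\}\subset\C^3$$
is totally real near $p=(x,f(x))$. We identify $T_p\Lambda$ with $T_x\partial D$ and put $T_j=T_{a_j}(x)$. In this section wave front sets refer to $\Lambda$.

The graph of $F_j$ is a four-dimensional manifold with boundary $\Lambda$. It is foliated by complex curves, and $iT_j$ points into it. The function $u_j=(\overline z-\overline\alpha_j)/\overline w$ is constant on the leaves. By (W1), $\xi(T_j)\ge0$ for $\xi\in WF_p(u_j)$.

The functions $X=\overline z/\overline w$ and $Y=1/\overline w$ are linear combinations of any two of the $u_j$. Hence a covector $\xi\in WF_p(X)\cup WF_p(Y)$ is negative on at most one $T_j$. Let $T\in E_x$ be an interior point of the small pentagon cut out by the five diagonals. Then $T$ is interior to the convex hull of any four of the $T_j$. Since $\xi|_{E_x}$ is a nonzero affine function, it follows that $\xi(T)>0$.

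By (W2), $X$ and $Y$ extend holomorphically to a wedge of direction $iT$, smoothly up to $\Lambda$. As $Y(p)\ne0$, the map $\overline Z=(X/Y,1/Y)$ has such an extension $\widetilde Z$. The map $\Psi=(Z,\widetilde Z)$ takes $\Lambda$ diffeomorphically onto the totally real manifold
$$\Sigma=\{(Z,\overline Z):Z\in\partial D\}\subset\C^4.$$
Its differential at $p$ is complex linear, hence injective, with image $T\Sigma+iT\Sigma$. So $\Psi$ takes a small wedge onto a complex three-dimensional manifold $\mathcal M^+$, which is a wedge with edge $\Sigma$ and direction $iT$. Here $T$ is now viewed as tangent to $\Sigma$.

The antiholomorphic involution $(Z,Z')\mapsto(\overline{Z'},\overline Z)$ fixes $\Sigma$ pointwise and sends $iT$ to $-iT$. It takes $\mathcal M^+$ to a complex manifold $\mathcal M^-$, a wedge with edge $\Sigma$ and direction $-iT$.

Now change the linear coordinates $Z=(z,w)$, if necessary, so that $\rho_{\overline z}(x)\ne0$, and write $Z'=(\zeta,\omega)$ for the corresponding conjugate coordinates. At $(x,\overline x)$ both $\mathcal M^\pm$ are tangent to
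$$T\Sigma+iT\Sigma=\{\rho_z\,dz+\rho_w\,dw+\rho_{\overline z}\,d\zeta+\rho_{\overline w}\,d\omega=0\},$$
which projects isomorphically onto the $(z,w,\omega)$-space. Apply the inverse function theorem to a smooth extension of $\Psi$. After shrinking, $\mathcal M^\pm$ are the graphs of holomorphic functions $\zeta=S^\pm(z,w,\omega)$ over two wedges of opposite directions. Their common edge is the totally real manifold $\{(z,w,\overline w):(z,w)\in\partial D\}$, and there both functions equal $\overline z$.

By (W3), $\overline z=S(z,w,\overline w)$ on $\partial D$ near $x$, with $S$ holomorphic in a full neighborhood. The real-analytic function $\overline z-S(z,w,\overline w)$ vanishes on $\partial D$ and has nonzero differential. So its real or its imaginary part is a real-analytic defining function for $\partial D$ near $x$. \qed

\section{End of the proof of Theorem \ref{T:main}}\label{S:end}

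\subsection{Choice of the points}\label{S:choice}
The boundary has points of strong convexity, for instance a point farthest from the origin. If $\partial D$ is real-analytic near one of them, let $p$ be such a point. Otherwise let $p$ be any of them. Choose $\rho$ and a small ball $B$ centered at $p$ so that $\rho$ has positive definite Hessian on $\overline B$. Then $D_0=D\cap B$ is convex, and $M=\partial D\cap B$ is either real-analytic or real-analytic near none of its points.

If $a_0\in D_0$ is close to $p$, every line through $a_0$ meets $M$. Otherwise, in the limit, there would be a line $L\ni p$ with $L\cap B\subset\overline D$, contrary to strong convexity. The map $(x,a)\mapsto q_a(x)$ is a submersion. So by Sard's theorem we can also arrange that
$$K=\{x\in\partial D:q_{a_0}(x)=0\}$$
is empty or a compact submanifold of codimension two in $\partial D$. Fix such a point $a_0$, take it as the origin, and define $A$ by (\ref{E:A}).

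For $x\in\partial D\setminus K$ put $q=q_0(x)$ and $\beta_k=\partial\rho_x(e_k)$. From (\ref{E:T}),
\begin{equation}\label{E:mobius}
T_{te_k}(x)=T_0(x)+\frac{t}{1-t\beta_k/q}\,V_k(x),\qquad V_k(x)=\frac{i(\beta_kx-qe_k)}{q^2}.
\end{equation}
The vector $V_k$ is the image of $e_k$ under a linear map of $\C^n$ onto the complex tangent space $T^c_x\partial D$, with kernel $\C x$. In particular the $V_k$ span $T_x^c\partial D$.

By convexity, $\re q$ has a positive lower bound on $M$, so the ratios $\beta_k/q$ are bounded there. Choose $\varepsilon$ so small that $A\subset D_0$ and:

\medskip
\noindent{\it (**) For all $x\in M$ and all $k$, the five numbers $t/(1-t\beta_k/q)$, $t=\varepsilon e^{2\pi ij/5}$, are the vertices of a convex pentagon containing $0$ in its interior.}

\subsection{The function is CR on $M$}
Let $f$ extend along $\mathcal L_A$.

\smallskip
{\it Case 1: $M$ is real-analytic and $f$ is continuous.}
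Let $x\in M$ and $\xi\in WF_x(f)$. By Lemma \ref{L:continuous}, $\xi(T_a(x))\ge0$ for all $a\in A$. If $\xi(T_0(x))=0$, then (\ref{E:mobius}) and (**) force $\xi$ to vanish on each $\C V_k$, so that $\xi=0$. This is impossible. Hence every line through $0$ is regular. By Proposition \ref{P:five}, $F_0$ is holomorphic in $D_0\setminus\{0\}$. It is continuous up to $M$, so $f$ is CR on $M$.

\smallskip
{\it Case 2: $M$ is nowhere real-analytic and $f$ is smooth.}
Consider the points $x\in M$ such that
\begin{itemize}
\item $x$ together with any $n-1$ of the $e_k$ forms a basis of $\C^n$;
\item each line joining $x$ to a point of $A$ is everywhere transversal to $\partial D$.
\end{itemize}
They form an open dense subset of $M$. For the second condition, note that the non-transversal lines through $a$ are the critical values of the projection $\partial D\to\C\mathbb P^{n-1}$ from $a$. They form a compact nowhere dense set, and this projection is a submersion on $M$. Near such a point $x$ each $F_a$ is a Cauchy integral over smoothly varying curves, and so is smooth up to $\partial D$.

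Suppose that $f$ is not CR on $M$. Then $\overline\partial_bf(x)\neq0$ at one of these points. Any $n-1$ of the $V_k(x)$ form a basis of $T_x^c\partial D$, so $\overline\partial_bf(x)$ vanishes on at most $n-2$ of them. After renumbering, it is nonzero on $V_1,\dots,V_{n-1}$, at $x$ and hence near $x$.

Introduce coordinates $(z,\lambda)$ near $x$ by
$$Z=z\,(x+\lambda_1e_1+\dots+\lambda_{n-1}e_{n-1}).$$
Since $q_0(x)\ne0$, the hypersurface $M$ is locally a smooth graph $\im(cz)=h(\re(cz),\lambda)$ for a suitable constant $c$. Fixing all $\lambda_i$ with $i\ne k$ gives a piece of a complex plane which contains the line $\C e_k$ and is transversal to $M$. The complex tangent of the section of $M$ by this plane is $\C V_k$. By (\ref{E:mobius}) and (**), Theorem \ref{T:regular} applies in this plane, with the five points $\varepsilon e^{2\pi ij/5}e_k$, at all points of $M$ near $x$. Hence $h$ is real-analytic in each of its real variables separately.

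The sets where $|\partial_i^mh|\le C^{m+1}m!$ for all $i$ and $m$, with $C=1,2,\dots$, are closed and cover the domain of $h$. By Baire's theorem one of them has an interior point. Uniform bounds of this kind on the pure derivatives imply joint real-analyticity \cite{Br}. So $M$ is real-analytic near some point, a contradiction. Thus $f$ is CR on $M$ in this case too.

\subsection{Propagation along the boundary}
Only the continuity of $f$ is used from now on. Let $\chi$ be the characteristic function of $D$. Recall that $f$ is CR exactly where the current $f\,\overline\partial\chi$ is $\overline\partial$-closed.

We first observe that at each $x\in\partial D\setminus K$ the vectors $T_a(x)$, with $a\in A$ and $q_a(x)\ne0$, span $T_x\partial D$. Let $\xi$ annihilate them all. Then $\xi(T_0)=0$. If $\xi$ were nonzero on some $\C V_k$, then by (\ref{E:mobius}) the center and at least four vertices of a regular pentagon would lie on one circle or real line. This is impossible, so $\xi=0$.

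Let $O\supset M$ be the largest open subset of $\partial D$ on which $f$ is CR, and suppose that $O$ does not contain the connected set $\partial D\setminus K$. Then there is a coordinate ball in $O$ whose boundary contains a point $x\notin O\cup K$. Choose $a\in A$ with $T_a(x)$ transversal to the boundary of this ball. The line through $a$ and $x$ then contains points $x_1\in O$ arbitrarily close to $x$.

Work in a small neighborhood of $x$, with coordinates $(z,\lambda)$ as in Lemma \ref{L:continuous}, in which the slices of $D$ are connected. Green's formula in the slices gives $\partial_{\overline z}(F_a\chi)=f\,\partial_{\overline z}\chi$. Therefore
$$\overline\partial(F_a\chi)-f\,\overline\partial\chi=\sum_k\theta_k\,d\overline\lambda_k$$
for some distributions $\theta_k$ supported in $\overline D$. The left side is $\overline\partial$-closed in $D$ and also near $x_1$, so $\partial_{\overline z}\theta_k=0$ in both places. The vanishing of a solution of this equation propagates along connected slices. Thus the $\theta_k$, being zero outside $\overline D$, vanish near $x_1$, and then in $D$ for all $\lambda$ close to $\lambda(x)$. So $F_a$ is holomorphic in $D$ near $x$, and $x\in O$. This is a contradiction.

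Hence $f$ is CR on $\partial D\setminus K$. Since $K$ has codimension two, there are cut-off functions equal to $1$ near $K$ whose $W^{1,1}$ norms tend to zero. As $f$ is bounded, it follows that $f$ is CR on $\partial D$. The boundary is connected, so $f$ extends to $D$ by the Hartogs--Bochner theorem. \qed

\noindent{\bf Proof of Corollary \ref{C:five}.}
Choose $D_0$ and $a_0$ as in Section \ref{S:choice}, and any four further points of $D_0$ on a line through $a_0$. If $f$ is real-analytic, every line through $a_0$ is regular. By Proposition \ref{P:five}, $\overline\partial_bf=0$ on $M$. By real-analyticity this holds on all of $\partial D$, and the Hartogs--Bochner theorem applies. \qed

\section{Proof of Theorem \ref{T:convex}}\label{S:convex}
Condition (*) holds with $B\supset\overline D$, $D_0=D$ and $M=\partial D$. Let $a_0=0$ be one of the five collinear points. It suffices to show that every line through $0$ is regular. Then Proposition \ref{P:five} and Lemma \ref{L:continuous} show that $F_0$ is the required extension, the singularity at $0$ being removable. For real-analytic $f$ regularity is automatic. So let $f$ be continuous, and let $A$ lie in no hyperplane.

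Take coordinates in which the given line is $\{w=0\}$. Put $\lambda=w/z$ and $t=(\re\lambda,\im\lambda)$. Parametrize the boundaries of the slices $\lambda=\mathrm{const}$ counterclockwise by $z=\varphi(\theta,t)$, where $\varphi$ is real-analytic and $2\pi$-periodic in $\theta$, with $\varphi_\theta\neq0$. Then $(\theta,t)$ are coordinates on $\partial D$, and $\partial_\theta$ is a positive multiple of $T_0$. Complexify $\varphi$ in $\theta$ and compose with $F_0$. This extends $f$ to a bounded function $u(\theta,t)$ on $0\le\im\theta\le y_0$, holomorphic in $\theta$.

Let $(\sigma,\eta)$ be the variables dual to $(\theta,t)$. By Lemma \ref{L:continuous}, $\sigma\ge0$ on $WF(f)$. It remains to exclude the covectors $(0,\eta_0)$, $\eta_0\ne0$, at the points $(\theta,0)$.

\smallskip
{\it Step 1: $(0,\eta_0)$ is excluded at some point $(\theta_0,0)$.}
This covector is $\re l(d\lambda)$ for a nonzero complex linear form $l$. Since $A$ is not contained in the hyperplane $l(w)=0$, there is $a=(a',a'')\in A$ with $l(a'')\ne0$. At a boundary point $x=(z,0)$ the value of the covector on $T_a(x)$ is
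$$\re\frac{-i\,l(a'')}{z\,q_a(x)}.$$
As $\re q_a>0$, the fraction has winding number $-1$ along the boundary of the slice. So its real part is negative somewhere, and Lemma \ref{L:continuous} applies.

\smallskip
{\it Step 2: it is then excluded at every point $(\theta,0)$.}
Let $\psi(t)$ be a cut-off function with small support, equal to $1$ near $0$. For $N\ge1$ put
\begin{align*}
v(\theta)&=\int u(\theta,t')\,\psi(t')\,e^{-iN\eta\cdot t'-N|t-t'|^2/2}\,dt',\\
V(\theta,\sigma)&=\int_{\mathbb R}v(\theta')\,e^{-iN\sigma\theta'-N(\theta-\theta')^2/2}\,d\theta'.
\end{align*}
All estimates below are uniform for $(t,\eta)$ near $(0,\eta_0)$. By the FBI characterization of the analytic wave front set \cite{Sj}, $(0,\eta_0)\notin WF_{(\theta_1,0)}(f)$ if and only if $V=O(e^{-cN})$ for some $c>0$, uniformly for $(\theta,\sigma)$ near $(\theta_1,0)$.

The function $v$ is periodic, holomorphic in the strip, and bounded independently of $N$. Shifting the contour gives
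\begin{equation}\label{E:shift}
|V(\theta,\sigma)|\le Ce^{N(\sigma y+y^2/2)}\sup_{\im\theta'=y}|v(\theta')|,\qquad0\le y<y_0.
\end{equation}
By Step 1 there are $c>0$ and $0<\delta<y_0$ such that $|V(\theta_0,\sigma)|\le Ce^{-cN}$ for $|\sigma|\le\delta$. By (\ref{E:shift}) with $y=\delta$ and $y=0$, we also have $|V|\le Ce^{-N\delta|\sigma|/2}$ for $\sigma\le-\delta$, and $|V|\le C$ for $\sigma\ge\delta$. Fourier inversion gives
$$v(\theta)\,e^{-N(\theta-\theta_0)^2/2}=\frac N{2\pi}\int_{\mathbb R}V(\theta_0,\sigma)e^{iN\sigma\theta}\,d\sigma,\qquad 0<\im\theta<\delta/2.$$
Fix $0<y_1<\min(\delta/2,c/\delta)$. The three bounds show that $v$ is exponentially small in $N$ on a small disc around $\theta_0+iy_1$.

Apply the two-constants theorem in the annulus $\{0<\im\theta<y_0\}/2\pi\mathbb Z$ with this disc removed. By Hopf's lemma, the harmonic measure of the disc is at least a constant times $\im\theta$ near the real axis. Hence $|v(\theta)|\le Ce^{-c'N\im\theta}$ there, for some $c'>0$. Now use (\ref{E:shift}) with a fixed small $y<c'$. It shows that $V(\theta,\sigma)$ is exponentially small for all real $\theta$ and $|\sigma|<c'/4$. This completes the proof. \qed

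\section{Concluding remarks}
\begin{itemize}
\item We do not prove Theorem \ref{T:main} for continuous functions when the boundary is real-analytic near none of its points of strong convexity. The smoothness of $f$ enters only through Theorem \ref{T:regular}, where the graph of $f$ has to be a smooth totally real manifold.
\item The numbers $10n-9$, $n+4$ and $5$ are not claimed to be optimal, and our results do not decide the conjecture of \cite{A2} with exactly $n+1$ points. Five pencils appear in Proposition \ref{P:five} for the following reason. Lemma \ref{L:key} needs three, one is singular at $a_0$, and one more is lost when $s(0)=b_j$.
\item The proof of Proposition \ref{P:five} uses all the lines through $a_0$, but through $a_1,\dots,a_4$ it uses only the lines close to the common line. For real-analytic functions, one full pencil and arbitrarily small pieces of four others therefore suffice in Theorem \ref{T:convex} and Corollary \ref{C:five}.
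\end{itemize}

\end{document}
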